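# A DIRECT PROOF OF THE SEQUENTIAL INTERVAL CRITERION FOR MULTIWAY TABLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Chen, Dinwoodie and Sullivant that relates sequential sampling of contingency tables to a lexicographic Gröbner basis. The theorem says that the feasible values of each successive cell form an interval, for all margins, exactly when each element of the reduced basis has degree one in its first indeterminate. The proof applies one move to one extremal table. It needs the definition of a Gröbner basis, but no elimination theory and no theory of Markov bases. The argument also determines the sizes of the gaps when the criterion fails, and it covers the companion results on Markov subbases and linear programming bounds.

**1. Introduction.** Exact conditional tests for categorical data require averages over all tables that share the observed sufficient statistics. There are usually too many such tables to list, so the averages are estimated by simulation. Diaconis and Sturmfels [5] showed how to run a Markov chain on the tables, using generators of a toric ideal as moves. Sequential importance sampling (SIS), developed for two-way tables in [1], instead builds each table one cell at a time.

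SIS is easiest to use when the values open to the next cell form an interval of integers, because two endpoints then describe all the choices. If there are gaps, a value drawn between the endpoints may have no completion. Xi et al. [11] study the resulting rejections. Chen, Dinwoodie and Sullivant [2] characterized the constraint matrices for which gaps never occur: a lexicographic Gröbner basis of the toric ideal must satisfy a square-free condition ([2], Propositions 3.1 and 3.2). This characterization is the theorem we reprove.

The substantial half is that the condition is sufficient. The proof in [2], which is the only one we know, has three stages. The elimination theorem gives a Gröbner basis for the toric ideal of the unfilled cells. The theorem of Diaconis and Sturmfels turns this basis into moves that connect all completions of a partial table. Finally, a path between two completions is shown to visit every intermediate value of the next cell.

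We show that connectivity is not needed. Suppose the next cell can take the value $k$ and also some smaller value. Among the completions with value $k$, take the lexicographically least. Some basis element moves it to a smaller completion. By minimality the cell must drop, and by the square-free condition it drops by only one. So $k-1$ is feasible. This replaces all three stages, and it uses no path, induction or division algorithm.

Several ingredients come from earlier work. That a Gröbner basis supplies an improving move at every nonoptimal table is the test set idea of Conti and Traverso [3] and Thomas [10], who iterate such moves to reach the optimum. Observation (B) below is the elementary remark on which the elimination theorem rests [4]. Our proof of necessity is essentially the cancellation argument of [2], and Section 5 is a shortened form of the scaling argument given there. What we add is the choice of table that makes a single move suffice. No result from these sources is assumed in the proofs.

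Section 2 sets up notation, and Section 3 contains the whole proof of the criterion together with a refinement. Sections 4 and 5 derive the results of [2] on particular margins and on cell bounds. The propositions of [2] keep their original numbers. Section 6 has three small examples, and Section 7 concludes.

**2. Tables and term orders.** Let $A$ be an $r\times d$ matrix of nonnegative integers with nonzero columns $\mathbf a_1,\dots,\mathbf a_d$. The tables with margins $\mathbf t$ form the finite set
$$A^{-1}[\mathbf t]=\{\mathbf n\in Z_+^d: A\mathbf n=\mathbf t\}.$$
For $1\le i\le d$, put
$$F_i(\mathbf b)=\{\mathbf n\in A^{-1}[\mathbf b]: n_1=\cdots=n_{i-1}=0\},\qquad V_i(\mathbf b)=\{n_i:\mathbf n\in F_i(\mathbf b)\}.$$
Call $\mathbf b$ a *residual margin of $\mathbf t$ at cell $i$* if $\mathbf b=\mathbf t-A\mathbf c$, where $\mathbf c=(c_1,\dots,c_{i-1},0,\dots,0)$ records the first $i-1$ entries of some table in $A^{-1}[\mathbf t]$. The completions of this partial table are the vectors $\mathbf c+\mathbf n$ with $\mathbf n\in F_i(\mathbf b)$. Thus $V_i(\mathbf b)$ is the set of values open to cell $i$.

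DEFINITION 2.1. The set $A^{-1}[\mathbf t]$ has the *sequential interval property* if $V_i(\mathbf b)$ is an interval of integers for every $i$ and every residual margin $\mathbf b$ of $\mathbf t$ at cell $i$.

If $F_i(\mathbf b)$ is nonempty, then $\mathbf b$ is a residual margin of itself at cell $i$. So the property holds for all $\mathbf t$ exactly when every nonempty $V_i(\mathbf b)$ is an interval.

Write $R_i=Q[x_i,\dots,x_d]$. The toric ideal of $A$ is
$$I_A=\langle \mathbf x^{\mathbf n}-\mathbf x^{\mathbf m}:A\mathbf n=A\mathbf m\rangle\subset R_1 .$$
We use $\le$ for the coordinatewise order on vectors and $\prec$ for a term order. Unless another is specified, $\prec$ is the lex order with $x_1>\cdots>x_d$, in which $\mathbf m\prec\mathbf n$ when the first nonzero entry of $\mathbf n-\mathbf m$ is positive. The *lead exponent* of a polynomial is its greatest exponent vector under $\prec$.

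A finite subset $G$ of an ideal $J$ is a *Gröbner basis* if, whenever $\mathbf n$ is the lead exponent of a nonzero element of $J$, some element of $G$ has lead exponent $\mathbf p\le\mathbf n$. In the *reduced* Gröbner basis, no lead monomial divides the lead monomial of another element. This is the only feature of reduced bases that we use.

DEFINITION 2.2. A set $G$ of polynomials is *sequentially square-free* if, for each $i$, every element of $G\cap R_i$ has degree at most one in $x_i$.

We need two observations.

(A) *For any term order, a nonzero $g\in I_A$ with lead exponent $\mathbf p$ has an exponent $\mathbf q\prec\mathbf p$ with $A\mathbf q=A\mathbf p$.* Indeed, the substitution $\mathbf x^{\mathbf n}\mapsto\mathbf s^{A\mathbf n}$ is a ring homomorphism that sends the generators of $I_A$ to zero. It therefore sends $g$ to zero, so the lead term must cancel against other terms.

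(B) *In lex order, if $\mathbf p$ vanishes in the first $i-1$ cells and $\mathbf q\prec\mathbf p$, then $\mathbf q$ vanishes there too, and $q_i\le p_i$.* This is immediate from the definition of the order. In particular, a polynomial with lead exponent $\mathbf p$ lies in $R_i$ and has degree $p_i$ in $x_i$.

**3. Intervals and lead exponents.** The next two propositions make up the criterion.

PROPOSITION 3.1. *If $I_A$ has a sequentially square-free lex Gröbner basis $G$, then $A^{-1}[\mathbf t]$ has the sequential interval property for all $\mathbf t$.*

PROOF. Let $k$ be an element of $V_i(\mathbf b)$ other than the smallest. It is enough to show that $k-1\in V_i(\mathbf b)$.

Let $\mathbf n$ be the lex-least table in $F_i(\mathbf b)$ with $n_i=k$, and take $\mathbf m\in F_i(\mathbf b)$ with $m_i<k$. Then $\mathbf x^{\mathbf n}-\mathbf x^{\mathbf m}\in I_A$ has lead exponent $\mathbf n$, so some $g\in G$ has lead exponent $\mathbf p\le\mathbf n$. Take $\mathbf q$ from (A) and put
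$$\mathbf w=\mathbf n-\mathbf p+\mathbf q .$$
This is a nonnegative table with margins $\mathbf b$, and $\mathbf w\prec\mathbf n$. By (B), $\mathbf w\in F_i(\mathbf b)$ and $w_i\le k$. The choice of $\mathbf n$ rules out $w_i=k$, so $w_i<k$.

By (B) again, $g\in R_i$, so $p_i\le1$ by hypothesis. Hence $w_i\ge k-p_i\ge k-1$, and therefore $w_i=k-1$. □

PROPOSITION 3.2. *If $A^{-1}[\mathbf t]$ has the sequential interval property for all $\mathbf t$, then the reduced lex Gröbner basis $G$ of $I_A$ is sequentially square-free.*

PROOF. Let $g\in G\cap R_i$ have lead exponent $\mathbf p$ with $p_i\ge1$, and put $\mathbf b=A\mathbf p$. Then $\mathbf p\in F_i(\mathbf b)$, and by (A) the set $F_i(\mathbf b)$ also contains a table below $\mathbf p$ in lex order.

Every such table $\mathbf w\prec\mathbf p$ has $w_i=0$. Otherwise $(\mathbf x^{\mathbf p}-\mathbf x^{\mathbf w})/x_i$ would be a binomial of $I_A$ with lead monomial $\mathbf x^{\mathbf p}/x_i$. Some lead monomial of $G$ would then properly divide $\mathbf x^{\mathbf p}$, which is impossible in a reduced basis.

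Any $\mathbf w\in F_i(\mathbf b)$ with $w_i<p_i$ is below $\mathbf p$. So $V_i(\mathbf b)$ contains $0$ and $p_i$ and nothing between them. Since it is an interval, $p_i=1$. □

This completes the proof of the theorem. The same two arguments also describe how the property can fail. Say that $h\ge1$ is a *jump of cell $i$* if, for some $\mathbf b$, two consecutive elements of $V_i(\mathbf b)$ differ by $h$.

PROPOSITION 3.3. *Let $G$ be the reduced lex Gröbner basis of $I_A$, with $A$ arbitrary. The jumps of cell $i$ are exactly the positive degrees in $x_i$ of the elements of $G\cap R_i$.*

PROOF. Apart from its last sentence, the proof of Proposition 3.2 makes no assumption on $A$. It shows that each such degree is a jump.

Conversely, let $j$ and $j+h$ be consecutive in $V_i(\mathbf b)$. Subtracting $j$ from cell $i$ is a bijection from $\{\mathbf n\in F_i(\mathbf b):n_i\ge j\}$ onto $F_i(\mathbf b-j\mathbf a_i)$, so we may assume $j=0$. Apply the construction in the proof of Proposition 3.1 with $k=h$. Without using the square-free hypothesis, it gives $g\in G\cap R_i$ with lead exponent $\mathbf p\le\mathbf n$, and a table $\mathbf w\in F_i(\mathbf b)$ with $w_i<h$. Then $w_i=0$, so
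$$h=p_i-q_i\le p_i\le n_i=h .$$
Thus $g$ has degree $h$ in $x_i$. □

**4. Particular margins and subbases.** The interval property can hold for the observed margins even though it fails for others. To detect this, [2] replaces $I_A$ by a smaller ideal $J\subset I_A$. We need $J$ to satisfy
$$\mathbf x^{\mathbf n}-\mathbf x^{\mathbf m}\in J\qquad\text{for all }\mathbf n,\mathbf m\in A^{-1}[\mathbf t].\tag{1}$$
There are two convenient ways to obtain (1).

First, let $M\subset\ker_Z(A)$ be a *Markov subbasis* for $\mathbf t$, that is, a finite set of moves connecting $A^{-1}[\mathbf t]$ through nonnegative tables. Let $J$ be generated by the binomials $\mathbf x^{\mathbf z^+}-\mathbf x^{\mathbf z^-}$ for $\mathbf z\in M$, where $\mathbf z^+$ and $\mathbf z^-$ are the positive and negative parts of $\mathbf z$. A step from $\mathbf n$ to $\mathbf n+\mathbf z$ changes $\mathbf x^{\mathbf n}$ by $\mathbf x^{\mathbf n-\mathbf z^-}(\mathbf x^{\mathbf z^+}-\mathbf x^{\mathbf z^-})\in J$. Summing over the steps gives (1).

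Second, for a set $S$ of cells write $x_S=\prod_{s\in S}x_s$, and suppose that the quotient $J:x_S=\{f:x_Sf\in J\}$ equals $I_A$. Factoring out $x_S$ shows that
$$\mathbf x^{\mathbf n}-\mathbf x^{\mathbf m}\in J\qquad\text{whenever }A\mathbf n=A\mathbf m\text{ and }\mathbf n,\mathbf m\text{ are positive on }S.\tag{2}$$
This gives (1) if every table in $A^{-1}[\mathbf t]$ is positive on $S$, which is the setting of [2], Lemma 4.2.

To remove the cells already filled, we use the saturation condition of [2]:
$$(J:x_j^\infty)\cap R_{j+1}\subset J,\qquad j=1,\dots,d-1,\tag{3}$$
where $J:x_j^\infty=\{f:x_j^kf\in J\text{ for some }k\ge0\}$.

LEMMA 4.1. *Assume* (3). *If $f\in R_i$ and $x_1^{c_1}\cdots x_{i-1}^{c_{i-1}}f\in J$, then $f\in J$.*

PROOF. Cancel $x_1^{c_1},\dots,x_{i-1}^{c_{i-1}}$ in that order. What remains after $x_j^{c_j}$ is cancelled lies in $R_{j+1}$, so (3) keeps it in $J$. □

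PROPOSITION 4.1. *Let $J\subset I_A$ satisfy* (1) *and* (3), *and suppose $J$ has a sequentially square-free lex Gröbner basis. Then $A^{-1}[\mathbf t]$ has the sequential interval property.*

PROOF. Let $\mathbf b=\mathbf t-A\mathbf c$ be a residual margin at cell $i$, and let $\mathbf n,\mathbf m\in F_i(\mathbf b)$. By (1), $\mathbf x^{\mathbf c}(\mathbf x^{\mathbf n}-\mathbf x^{\mathbf m})\in J$, so Lemma 4.1 gives $\mathbf x^{\mathbf n}-\mathbf x^{\mathbf m}\in J$. The proof of Proposition 3.1 uses only this membership and (A), and (A) applies because $J\subset I_A$. That proof therefore works with $J$ in place of $I_A$. □

**5. Cell bounds.** It remains to find the endpoints $l_i(\mathbf b)=\min V_i(\mathbf b)$ and $u_i(\mathbf b)=\max V_i(\mathbf b)$. Let $L_i(\mathbf b)$ and $U_i(\mathbf b)$ be their linear programming relaxations, in which tables may have nonnegative rational entries. Clearly $L_i\le l_i$ and $u_i\le U_i$.

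The link between square-free lead monomials and exact relaxations is well known; see [8], Chapter 8, and [9]. The size of the discrepancy in general is studied in [6] and [7]. The results of [2] for a smaller ideal again follow from one move applied to a least table.

LEMMA 5.1. *Fix any term order, and suppose $J\subset I_A$ has a Gröbner basis with square-free lead monomials. Let $\mathbf n$ be the least table in $A^{-1}[\mathbf b]$, and let $\lambda$ be a positive integer. If $\mathbf x^{\lambda\mathbf n}-\mathbf x^{\mathbf m}\in J$, then $\mathbf m\succeq\lambda\mathbf n$.*

PROOF. Otherwise some basis element has lead exponent $\mathbf p\le\lambda\mathbf n$. The entries of $\mathbf p$ are $0$ or $1$, so $\mathbf p\le\mathbf n$. With $\mathbf q$ from (A), the table $\mathbf n-\mathbf p+\mathbf q\in A^{-1}[\mathbf b]$ is below $\mathbf n$, a contradiction. □

In the next two propositions, $A^{-1}[\mathbf t]$ is nonempty, $S$ is a set of cells that are positive in every nonnegative rational solution of $A\mathbf y=\mathbf t$, and $J\subset I_A$ satisfies $J:x_S=I_A$.

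PROPOSITION 5.1. *Suppose $J$ satisfies* (3) *and has a lex Gröbner basis with square-free lead monomials. Then $l_i(\mathbf b)=L_i(\mathbf b)$ for every $i$ and every residual margin $\mathbf b$ of $\mathbf t$ at cell $i$.*

PROOF. Write $\mathbf b=\mathbf t-A\mathbf c$ as in Section 2, and let $\mathbf n$ be lex-least in $A^{-1}[\mathbf b]$. Since $F_i(\mathbf b)$ is nonempty, (B) gives $\mathbf n\in F_i(\mathbf b)$ and $n_i=l_i(\mathbf b)$.

Let $\mathbf y$ be a nonnegative rational solution of $A\mathbf y=\mathbf b$ that vanishes in the first $i-1$ cells, and choose an integer $\lambda\ge1$ with $\lambda\mathbf y$ integral. Both $\mathbf c+\mathbf n$ and $\mathbf c+\mathbf y$ have margins $\mathbf t$, so both are positive on $S$. By (2), $\mathbf x^{\lambda\mathbf c}(\mathbf x^{\lambda\mathbf n}-\mathbf x^{\lambda\mathbf y})\in J$, and Lemma 4.1 removes the factor $\mathbf x^{\lambda\mathbf c}$. Lemma 5.1 now gives $\lambda\mathbf y\succeq\lambda\mathbf n$, so $y_i\ge n_i$. □

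For upper bounds we use the grevlex order with $x_d>\cdots>x_1$, graded by a strictly positive integer vector in the row space of $A$. When the margins fix the sample size, we take the vector of ones and obtain the usual grevlex order. Tables with equal margins have equal degree, so
$$A\mathbf m=A\mathbf n\ \text{ and }\ m_1>n_1\quad\Longrightarrow\quad\mathbf m\prec\mathbf n.\tag{4}$$
The grading is not specified in [2]. Example 6.3 shows that it matters when the sample size is not fixed.

PROPOSITION 5.2. *If $J$ has a Gröbner basis with square-free lead monomials for this grevlex order, then $u_1(\mathbf t)=U_1(\mathbf t)$.*

PROOF. Let $\mathbf n$ be least in $A^{-1}[\mathbf t]$. Let $\mathbf y$ be a nonnegative rational solution of $A\mathbf y=\mathbf t$, and choose an integer $\lambda\ge1$ with $\lambda\mathbf y$ integral. By (2), $\mathbf x^{\lambda\mathbf n}-\mathbf x^{\lambda\mathbf y}\in J$. Lemma 5.1 gives $\lambda\mathbf y\succeq\lambda\mathbf n$, and then (4) gives $y_1\le n_1\le u_1(\mathbf t)$. □

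COROLLARY 5.1. *If $I_A$ has a lex Gröbner basis with square-free lead monomials, then $l_i=L_i$ at every step of the sampling. If the toric ideal of each submatrix $A_i=(\mathbf a_i,\dots,\mathbf a_d)$ has a grevlex Gröbner basis with square-free lead monomials, then $u_i=U_i$ at every step.*

PROOF. When $J$ is the full toric ideal, it contains $\mathbf x^{\lambda\mathbf n}-\mathbf x^{\lambda\mathbf y}$ by definition, so the two preceding proofs need neither (2) nor (3). Apply the first to $A$ and the second to each $A_i$. □

**6. Examples.** The first example shows the role of the extremal choice, and the others show the role of the ordering.

EXAMPLE 6.1. Take $2\times3$ tables with row sums $(2,2)$ and column sums $(1,2,1)$, with the cells ordered across rows. The three $2\times2$ minors form a lex basis, with lead monomials $x_{11}x_{22}$, $x_{11}x_{23}$ and $x_{12}x_{23}$. Two tables have first entry $1$:
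$$\begin{pmatrix}1&0&1\\0&2&0\end{pmatrix}\prec\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix}.$$
The larger table admits the move with lead monomial $x_{12}x_{23}$, which leaves the first cell unchanged. The smaller table admits only the move with lead monomial $x_{11}x_{22}$. That move lowers the first cell to $0$, as in the proof of Proposition 3.1.

EXAMPLE 6.2. In testing Hardy–Weinberg proportions for two alleles, the margins are the allele counts. If the heterozygote is the second cell, then
$$A=\begin{pmatrix}2&1&0\\0&1&2\end{pmatrix},\qquad I_A=\langle x_1x_3-x_2^2\rangle .$$
The generator is sequentially square-free, so there are no gaps. If the heterozygote is sampled first, the generator becomes $x_1^2-x_2x_3$. By Proposition 3.3, the only jump of the first cell is then $2$. This reflects the fact that the allele counts fix the parity of the number of heterozygotes.

EXAMPLE 6.3. Let $A$ have columns $(2,0,0)'$, $(0,2,0)'$, $(0,0,2)'$ and $(1,1,1)'$, so that $I_A=\langle x_1x_2x_3-x_4^2\rangle$. For $\mathbf t=(1,1,1)'$ the only table is $(0,0,0,1)$, while $(\frac12,\frac12,\frac12,0)$ is a rational solution. Hence $u_1(\mathbf t)<U_1(\mathbf t)$.

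Under the ordinary total degree, the grevlex lead monomial is the square-free $x_1x_2x_3$, so Proposition 5.2 would be false with that grading. Under the grading $(2,2,2,3)$, which lies in the row space, the lead monomial is $x_4^2$ and the proposition does not apply.

**7. Conclusion.** The sequential interval criterion follows from the definition of a Gröbner basis, applied once in each direction. For sufficiency it is applied to the least table with a prescribed value in the next cell. For necessity it is applied to a binomial from which one indeterminate has been cancelled. The same reasoning shows that the exponents in the criterion are precisely the distances between consecutive feasible values, so a reduced lex basis also tells the user which gaps a given cell order can produce.
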